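\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{array}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Least Periods of Planar Tilings: The Sharp Exponent via Orbits of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set that tiles $\Z^2$ by translations also tiles it
periodically. For a tile with $n$ points and diameter $D$, Greenfeld
and Tao bounded the least period by $O_n(D^{O(n^4)})$. It is shown that
the true exponent is governed by the number $\omega(n)$ of distinct
prime factors of $n$. Every tile has a tiling of period at most
$n^5(2nD^2)^{\omega(n)}$. An explicit family of tiles shows that the
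exponent $2\omega(n)$ is exact whenever $n\not\equiv2\pmod 4$ and $n$ is
at least $\omega(n)+3$ times its radical, and that it is within $4$ of
the truth for every $n$. When $n$ is unrestricted, the largest least
period is $\exp(\Theta(\log^2D/\log\log D))$. In particular, a planar
tile may admit no tiling of polynomial period. The upper bound rests on
splitting a polynomial over an integer ring into orbits on which it is
linear, a device with a counterpart in the theory of permutation polynomial
interleavers.
\end{abstract}

\section{Introduction}

Translational tilings of $\Z^d$ have a large
literature~\cite{tijdeman,cm,szegedy,bhat,gt,survey}. Every tile of $\Z$
or $\Z^2$ has a periodic tiling~\cite{bhat}. This fails in high
dimensions~\cite{gtcounter}, and a recent preprint shows that it already
fails in $\Z^3$~\cite{openai}. The plane is thus the last dimension in
which one can ask how long a period an arbitrary tile may need. In this
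paper, that question is studied with polynomials over integer rings.

Takeshita~\cite{tak} viewed a permutation polynomial over $\Z_N$ as a set
of points on a torus and split this set into orbits under translations.
He showed that a quadratic polynomial has few orbits when its leading
coefficient is highly divisible. In his maximum-spread family the orbits
lie on lines, and they fill stripes of a perfect packing that have been
slid against one another. Similar orbits and stripes appear in tilings, for which this paper
gives:
\begin{itemize}
\item An upper bound on the least period, with explicit constants.
\item Explicit tiles that attain the exponent of this bound.
\item The order of the logarithm of the largest least period, as a
function of the diameter alone.
\end{itemize}

\subsection{Tiles and Periods}

Let $F\subset\Z^2$ be finite. A set $A\subset\Z^2$ is a {\em complement}
of $F$ if every point of $\Z^2$ is $f+a$ for exactly one pair
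$(f,a)\in F\times A$, that is, if $1_F*1_A=1$. A set with a complement is
a {\em tile}. Tiles need not be connected. We write $n=|F|$ and assume
$n\geq2$. The diameter of $F$ is taken in the maximum norm. A set or a
function has {\em period} $\ell$ if it is invariant under $\ell\Z^2$.
One deep result is used without proof.

\begin{theorem}[Bhattacharya~\cite{bhat}; see also~\cite{gt}]
Every finite tile of $\Z^2$ has a complement of period $\ell$ for some
integer $\ell\geq1$.
\label{th:bhat}
\end{theorem}

The least such $\ell$ is denoted by $\per(F)$. Let $P_n(D)$ be the
largest value of $\per(F)$ over tiles with $n$ points and diameter at
most $D$, and let $P(D)=\max_nP_n(D)$. The number of distinct primes
dividing $n$ is $\omega(n)$, their product is $\rad(n)$, and $\nu_q$ is
the $q$-adic valuation.

\subsection{Earlier Bounds on the Period}

Greenfeld and Tao~\cite[Theorem 1.5]{gt} proved
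\begin{equation}
P_n(D)\leq C_nD^{O(n^4)}.
\label{eq:gt}
\end{equation}
To our knowledge this is the best published bound for general planar
tiles. Since $n$ can be of order $D^2$, it gives no subexponential bound
on $P(D)$. Special cardinalities are treated
in~\cite{szegedy,tanzhang}.

On the line, {\L}aba and Zakharov~\cite{lz} bounded the least period by
$(2D)^{\omega(n)}$. Kolountzakis~\cite{kol} and
Steinberger~\cite{stein} constructed tilings of $\Z$ with long periods,
superpolynomial in the second case. As pointed out in~\cite{lz}, those
tiles also have tilings of period $n$, so they give no lower bound on the
least period.

\subsection{The Relationship between the Period and $\omega(n)$}

Each prime factor of $n$ turns out to contribute a factor of order $D^2$
to the period. Theorem~\ref{th:upper} states that
\[
P_n(D)\leq \rad(n)^5\,(2nD^2)^{\omega(n)},
\]
and Theorem~\ref{th:lower} gives tiles that match the exponent. The
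consequences for $P_n(D)$ and $P(D)$ are Theorems~\ref{th:fixed}
and~\ref{th:free}.

The upper bound follows the outline of~\cite{gt}. The averaging over
dilations, the passage to polynomials modulo $1$, the use of positivity
and the idea of slicing the tile all come from that paper, which builds
on~\cite{bhat}. Two changes are made here. First, Weyl's theorem is
replaced by a splitting of a polynomial into linear orbits, at a cost
that is only linear in the degree for each prime. This makes the bound
uniform in $n$. Second, all determinants are handled one prime at a time
and are paid for only once. This gives the exponent $2\omega(n)$. The
lower bound combines slid stripes, which appear in~\cite{szabo,stein,tak},
with the idea of~\cite{gtcounter} that a single tile can encode several
functional equations.

Section~\ref{sec:lower} constructs the tiles with long periods.
Section~\ref{sec:upper} proves the upper bound. The growth rates and a
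table of examples are given in Section~\ref{sec:growth}, and
Section~\ref{sec:concl} lists what remains open. Two longer proofs are
placed in the Appendix.

\section{Tiles That Force Long Periods}
\label{sec:lower}

In this section, a family of tiles is built from a column of $n$ points.
The following parameters are fixed throughout the section:
\begin{equation}
n=QL,\qquad Q=q_1q_2\cdots q_m,\qquad L\geq m+3,\qquad
L\text{ is even if $Q$ is even}.
\label{eq:par}
\end{equation}
Here $m\geq1$ and the $q_i$ are distinct primes. The numbers $Q$ and $L$
need not be coprime.

\subsection{A Geometric View of the Construction}

The column $C=\{(0,u):0\leq u<n\}$ tiles each vertical line, and the
lines can be slid independently. We remove this freedom by moving parts
of the column sideways. Consider the subsets
\[
U_0=\{(0,Ls):0\leq s<Q\},\qquad
U_i=\{(0,i+Lq_is):0\leq s<Q/q_i\}\quad(1\leq i\leq m).
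\]
They lie in $C$. They are disjoint, since the second coordinates in $U_i$
are congruent to $i$ modulo $L$.

\begin{definition}
Let $e_i\geq0$ and $k_i$ be integers, and put $d_i=Lq_i^{e_i}$. The set
$F$ is obtained from $C$ by translating $U_0$ by $(1,0)$ and translating
$U_i$ by $(d_i,L+nk_i)$ for $1\leq i\leq m$.
\label{def:tile}
\end{definition}

Each second coordinate keeps its residue modulo $L$, and the moved points
leave the line $x=0$. Hence $|F|=n$.

\begin{proposition}
The set $F$ is a tile.
\end{proposition}
\begin{IEEEproof}
Define $s(x)$ modulo $Q$ by $s(x)\equiv\lfloor x/d_i\rfloor\pmod{q_i}$ for
all $i$, and let
\[
A=\{(x,y):y\equiv Ls(x)\pmod n\}.
\]
This is a complement of $C$. It suffices to check that moving $U_i$ does
not change $1_{U_i}*1_A$. For $i=0$, this function is the indicator of
$\{y\equiv0\pmod L\}$, which is invariant under $(1,0)$. For $i\geq1$, it
is the indicator of
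\[
\{(x,y):y\equiv i+Ls(x)\pmod{Lq_i}\}.
\]
This set is invariant under $(d_i,L+nk_i)$, because
$s(x+d_i)\equiv s(x)+1\pmod{q_i}$ and $Lq_i$ divides $n$.
\end{IEEEproof}

\subsection{The Periods of All Complements}

The complement above has a long period. To show that no complement does
better, we use the Laurent polynomial $F(z,w)=\sum_{(x,y)\in F}z^xw^y$.

\begin{proposition}
Let $1\leq j\leq m$, and let $z,w$ be roots of unity whose orders are
powers of $q_j$. If $z^{d_j}=1$ and $F(z,w)=0$, then $z=1$ and $w^L=1$.
\label{prop:zeros}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:zeros}.
\end{IEEEproof}

\begin{proposition}
If $F$ has a complement of period $\ell$, then
$\prod_{j=1}^mq_j^{e_j+1}$ divides $\ell$.
\label{prop:divides}
\end{proposition}
\begin{IEEEproof}
Put $q=q_j$, $t=\nu_q(\ell)$ and $\beta=\nu_q(L)$, so that
$\nu_q(n)=\beta+1$. Suppose that $t\leq e_j$. The complement has
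$\ell^2/n$ points in $\Z_\ell^2$. Let $\mu(x,y)$ count those that reduce
to $(x,y)\in\Z_{q^t}^2$. Then $1_F*\mu$ is constant.

Every character $(x,y)\mapsto z^xw^y$ of $\Z_{q^t}^2$ satisfies
$z^{d_j}=1$. By Proposition~\ref{prop:zeros}, the Fourier transform of
$\mu$ vanishes unless $z=1$ and $w^L=1$. Therefore $\mu(x,y)$ depends
only on $y$ modulo $q^{\min(t,\beta)}$. Since $\mu$ is integer valued,
its sum has valuation at least $2t-\beta$. But this sum is $\ell^2/n$,
whose valuation is $2t-\beta-1$. This is a contradiction.
\end{IEEEproof}

\subsection{Folding the Tile into a Square}

The tile is long and thin. A change of basis, together with a good choice
of the $k_i$, places it in a square.

\begin{theorem}
Let $n,Q,L,m$ satisfy (\ref{eq:par}) and let $D\geq3n$. Then
\[
P_n(D)>\left(\frac{D^2}{36\,nL}\right)^m .
\]
\label{th:lower}
\end{theorem}
\begin{IEEEproof}
Put $B=\lfloor D/(3n)\rfloor$ and $H=nB^2$. Then $H\geq L$ and
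$H\geq D^2/(36n)$. Let $e_i$ be the largest integer with
$d_i=Lq_i^{e_i}\leq H$, and let $k_i=-\lfloor d_i/(nB)\rfloor$. By
Proposition~\ref{prop:divides}, $\per(F)>(H/L)^m$.

The map $\Psi(x,y)=(y,x+By)$ is an automorphism of $\Z^2$, so $\Psi(F)$
is a tile with the same least period. The unmoved points and the moved
copy of $U_0$ are sent into $[0,n]\times[0,nB]$. For $i\geq1$, a moved
point of $U_i$ is sent to
\[
\bigl(u+L+nk_i,\ (d_i+nBk_i)+B(u+L)\bigr),\qquad 0\leq u<n.
\]
Here $-nB\leq nk_i\leq0$ and $0\leq d_i+nBk_i<nB$. Thus $\Psi(F)$ lies in
$[-nB,2n]\times[0,3nB]$, and its diameter is at most $3nB\leq D$.
\end{IEEEproof}

\section{An Algebraic-Geometric View of Tilings}
\label{sec:upper}

In this section, an arbitrary periodic complement is cut into stripes.
The stripes are described by polynomials, and the orbits of these
polynomials show that the stripes can be slid back to a short period.

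\subsection{Linear Orbits of a Polynomial}

For $f(x)=f_1x+f_2x^2$ over $\Z_N$, a shift by $k$ changes $f$ by a
constant exactly when $2f_2k\equiv0\pmod N$. This is how the orbits
in~\cite{tak} arise: along a sufficiently divisible step, the non-linear
term disappears. We need a version for every degree, and we need the
linear part to survive. Write $\Delta P(t)=P(t+1)-P(t)$, and put
\begin{equation}
T=\prod_{q\mid n}q^{\lfloor\log_qn\rfloor+4}\ \leq\ n^{\omega(n)}\rad(n)^4,
\label{eq:T}
\end{equation}
where $q$ runs over primes.

\begin{theorem}
Let $N$ be a positive integer all of whose prime factors divide $n$. Let
$P:\Z\to\mathbb R/\Z$ be $N$-periodic, with $\Delta^nP=0$. Then at least
one of the following holds.
\begin{itemize}
\item $P$ is $T$-periodic.
\item For some prime $q\mid n$, the image of $P$ contains a coset of
$q^{-2}\Z/\Z$.
\end{itemize}
\label{th:orbit}
\end{theorem}
\begin{IEEEproof}
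See Appendix~\ref{app:orbit}.
\end{IEEEproof}

In the second case, every non-negative real function that reduces to $P$
modulo $1$ takes a value of at least $3/4$. Only this consequence will be
used.

\subsection{Decomposition into Stripes}

Let $F$ be a tile with $n$ points and diameter at most $D$, translated so
that $0\in F$. The next two propositions are
known~\cite{tijdeman,szegedy,cm}. Their short proofs are included for
completeness.

\begin{proposition}
Let $A$ be a periodic complement of $F$ and let $r\geq1$ be coprime to
$n$. Then $\sum_{f\in F}1_A(x-rf)=1$ for all $x$.
\label{prop:dil}
\end{proposition}
\begin{IEEEproof}
Suppose that the claim holds for $r$, and let $p\nmid n$ be prime. The
$p$-th convolution power of $1_{rF}$ is congruent to $1_{prF}$ modulo
$p$. Hence $1_{prF}*1_A\equiv n^{p-1}\equiv1\pmod p$. This function is
non-negative and periodic with mean $1$, so it equals $1$. Induction on
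the number of prime factors of $r$ completes the proof.
\end{IEEEproof}

\begin{proposition}
The tile $F$ has a complement of period $N$, where every prime factor of
$N$ divides $n$.
\label{prop:primes}
\end{proposition}
\begin{IEEEproof}
By Theorem~\ref{th:bhat} there is a complement $A_0$ of period $NU$, with
$N$ as stated and $U$ coprime to $n$. The set $\{x:Ux\in A_0\}$ has
period $N$. It is a complement by Proposition~\ref{prop:dil} with $r=U$.
\end{IEEEproof}

Fix such a complement $A$, and define
\[
\rho=\rad(n),\qquad K=\prod_{q\mid n}q^{\lfloor\log_q(2D^2)\rfloor},
\qquad M=\rho K,\qquad W=MT.
\]
Replacing $N$ by $NW$, we may assume that $W$ divides $N$. Functions of
period $N$ are regarded as functions on $G=\Z_N^2$. For a non-zero
integer $c$, put $c^*=\prod_{q\mid n}q^{\nu_q(c)}$. The quotient $c/c^*$
is a unit modulo $N$.

Let $h_1,\ldots,h_k$ be primitive vectors, one on each line joining $0$
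to another point of $F$. Thus $k<n$. Let $c_j$ be the least common
multiple of the numbers $c^*$ with $c\neq0$ and $ch_j\in F$, and put
\[
g_j=\rho c_jh_j .
\]
We also fix $h_j'\in\Z^2$ with $\det(h_j,h_j')=1$.

\begin{proposition}
Each $c_j$ divides $K$. Moreover, the subgroup $MG$ is contained in each
of the following subgroups of $G$:
\begin{itemize}
\item $\langle g_i,g_j\rangle$, for $i\neq j$;
\item $\langle g_j,\rho c_jb\rangle$, for every $b\in F-F$ that is not
parallel to $h_j$.
\end{itemize}
\label{prop:det}
\end{proposition}
\begin{IEEEproof}
Fix a prime $q\mid n$. For each $j$ choose $f_j=ch_j\in F$ with
$\nu_q(c)=\nu_q(c_j)$. Since $|c|\leq D$, we have
$\nu_q(c_j)\leq\nu_q(K)$. The integers
\[
\delta=c_ic_j\det(h_i,h_j),\qquad \delta'=c_j\det(h_j,b)
\]
have the same $q$-adic valuations as $\det(f_i,f_j)$ and $\det(f_j,b)$.
These two determinants are non-zero and at most $2D^2$ in absolute value.
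As $q$ was arbitrary, $c_j$, $\delta^*$ and $\delta'^*$ all divide $K$.

Two vectors with determinant $\eta\neq0$ generate a lattice containing
$\eta\Z^2$. Hence the first subgroup contains
$\rho\delta G=\rho\delta^*G$, and the second contains
$\rho\delta'G=\rho\delta'^*G$. Both contain $\rho KG$.
\end{IEEEproof}

\begin{proposition}
There are functions $\psi_j:G\to[0,1]$, with $\psi_j$ invariant under
$g_j$, such that
\begin{equation}
1_A+\psi_1+\cdots+\psi_k=1.
\label{eq:dec}
\end{equation}
If $i\neq j$ and $x-x'\in MG$, then
\begin{equation}
\psi_i(x)+\psi_j(x')\leq1.
\label{eq:cross}
\end{equation}
\label{prop:dec}
\end{proposition}
\begin{IEEEproof}
For $f\in F\setminus\{0\}$, let $\varphi_f(x)$ be the mean of $1_A(x-rf)$
over the residues $r\in\Z_N$ with $r\equiv1\pmod\rho$. This function is
non-negative and invariant under $\rho f$. If $f=ch_j$, then $\rho f$
generates the same subgroup of $G$ as $\rho c^*h_j$, and this subgroup
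contains $g_j$. Let $\psi_j$ be the sum of the $\varphi_f$ with $f$
parallel to $h_j$. Averaging Proposition~\ref{prop:dil} over $r$ gives
(\ref{eq:dec}).

If $x-x'\in MG$, Proposition~\ref{prop:det} gives a point $y$ in both
$x+\langle g_i\rangle$ and $x'+\langle g_j\rangle$. Then
$\psi_i(x)+\psi_j(x')=\psi_i(y)+\psi_j(y)\leq1$.
\end{IEEEproof}

\subsection{The Stripes Modulo One}

\begin{proposition}
Each $\psi_j$, reduced modulo $1$, has period $W$.
\label{prop:mod1}
\end{proposition}
\begin{IEEEproof}
Write $\Delta_v\psi(x)=\psi(x+v)-\psi(x)$. Fix $j$. For each $i\neq j$,
Proposition~\ref{prop:det} gives an integer $\alpha_i$ with
$Mh_j'\in\alpha_ig_i+\langle g_j\rangle$. The operator
$\Delta_{\alpha_ig_i}$ annihilates $\psi_i$, and it agrees with
$\Delta_{Mh_j'}$ on functions invariant under $g_j$. Applying the product
of these $k-1$ operators to (\ref{eq:dec}) modulo $1$, we obtain
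\[
(\Delta_{Mh_j'})^{k-1}\psi_j\equiv0\pmod1 .
\]

Now fix a coset $X=x_0+MG$. Since $c_j$ divides $K$, the function
$\psi_j$ is invariant under $Mh_j$. Therefore
\[
\psi_j(x_0+sMh_j+tMh_j')\equiv P_j(t)\pmod 1,
\]
where $P_j$ is $N$-periodic and $\Delta^nP_j=0$. Call $j$ {\em tame} if
$\psi_j$ modulo $1$ is invariant under $WG$ on $X$. This holds if $P_j$ is
$T$-periodic. By Theorem~\ref{th:orbit}, if $j$ is not tame then
$\psi_j\geq3/4$ somewhere on $X$.

Suppose that some $j$ is not tame. By (\ref{eq:cross}), every other
$\psi_i$ is at most $1/4$ on $X$, so every other $i$ is tame. But
$\psi_j\equiv-\sum_{i\neq j}\psi_i\pmod1$ by (\ref{eq:dec}), so $j$ is
tame as well. This is a contradiction.
\end{IEEEproof}

\begin{definition}
A {\em cell} is a coset of $WG$. A cell has {\em type} $j$ if $\psi_j$ is
not constant on it.
\end{definition}

On a cell, $\psi_j$ lies in $[0,1]$ and has a constant fractional part.
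So on a cell of type $j$ it takes the value $1$, and by (\ref{eq:cross})
all the other $\psi_i$ vanish there. In particular, a cell has at most
one type. Let a bar denote averaging over cells, and put
$u_j=\overline{\psi_j}-\psi_j$. Then
\begin{equation}
1_A=\overline{1_A}+u_1+\cdots+u_k .
\label{eq:u}
\end{equation}
The function $u_j$ is invariant under $g_j$, has mean zero on every cell,
and vanishes outside the cells of type $j$.

\subsection{Sliding the Stripes Back}

\begin{proposition}
Let $S$ be the intersection of $F$ with a line parallel to $h_j$. Then
$1_S*u_j=0$.
\label{prop:slice}
\end{proposition}
\begin{IEEEproof}
We may assume that $S$ contains a point $f_0$. Let $\chi$ be a character
of $G$ that occurs in the Fourier expansion of $u_j$. It is enough to
prove that $\sum_{f\in S}\chi(f)=0$.

We have $\chi(g_j)=1$, and $\chi$ is non-trivial on $WG$, hence on $MG$.
By Proposition~\ref{prop:det}, $\chi(g_i)\neq1$ for $i\neq j$. So $\chi$
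occurs in no other term on the right of (\ref{eq:u}), and it therefore
occurs in $1_A$. Proposition~\ref{prop:dil} now gives
\[
\sum_{f\in F}\chi\bigl(r(f-f_0)\bigr)=0
\]
for every $r\geq1$ coprime to $n$.

Average this over the residues $r\in\Z_N$ with
$r\equiv1\pmod{\rho c_j}$. With $b=f-f_0$, the term of $f$ becomes
$\chi(b)$ if $\chi(\rho c_jb)=1$, and it becomes $0$ otherwise. If
$f\in S$, then $\rho c_jb$ is a multiple of $g_j$, and the first case
holds. If $f\notin S$, the second case holds by
Proposition~\ref{prop:det}, because $\chi$ is non-trivial on $MG$. Hence
$\sum_{f\in S}\chi(f-f_0)=0$.
\end{IEEEproof}

\begin{theorem}
Every tile with $n$ points and diameter at most $D$ has a complement of
period $W$. Consequently,
\[
P_n(D)\leq\rad(n)^5\,(2nD^2)^{\omega(n)} .
\]
\label{th:upper}
\end{theorem}
\begin{IEEEproof}
We work in $\Z^2$ again. Define
\[
\pi_j(sh_j+th_j')=sh_j+(t\bmod W)h_j',
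\]
where $t\bmod W\in\{0,\ldots,W-1\}$, and let
\[
a=\overline{1_A}+\sum_{j=1}^ku_j\circ\pi_j .
\]
The function $u_j\circ\pi_j$ is invariant under $Wh_j'$ by construction,
and under $Wh_j$ because $u_j$ is. So $a$ has period $W$.

Each $\pi_j$ maps every cell into itself. By (\ref{eq:u}), we have
$a=1_A\circ\pi_j$ on a cell of type $j$, and $a=1_A$ on a cell with no
type. Thus $a$ is the indicator of a set.

The map $\pi_j$ commutes with translation by $h_j$. For $S$ as in
Proposition~\ref{prop:slice} and $f_0\in S$, it follows that
\[
\bigl(1_S*(u_j\circ\pi_j)\bigr)(x)=(1_S*u_j)\bigl(\pi_j(x-f_0)+f_0\bigr)=0 .
\]
Summing over the lines parallel to $h_j$ gives
$1_F*(u_j\circ\pi_j)=0$. Finally, $\overline{1_A}$ is an average of
translates of $1_A$, so $1_F*a=1_F*\overline{1_A}=1$. The bound follows
from $W=\rho KT$, $K\leq(2D^2)^{\omega(n)}$ and (\ref{eq:T}).
\end{IEEEproof}

\section{Growth Rates and Examples}
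\label{sec:growth}

\subsection{Tiles of Fixed Cardinality}

\begin{theorem}
For every $n\geq2$ there are constants $c_n,C_n>0$ such that, for all
$D\geq3n$,
\[
c_nD^{2\omega(n)-4}\leq P_n(D)\leq C_nD^{2\omega(n)} .
\]
If $n\not\equiv2\pmod4$ and $n/\rad(n)\geq\omega(n)+3$, then the lower
bound holds with exponent $2\omega(n)$.
\label{th:fixed}
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{th:upper}. For the last statement, use
Theorem~\ref{th:lower} with $Q=\rad(n)$. The general lower bound is
trivial if $\omega(n)\leq2$. Otherwise, let $p$ be the largest prime
factor of $n$ and let $Q$ be the product of the other odd prime factors.
Then $m\geq\omega(n)-2\geq1$ and $L\geq p\geq2m+3$, so
Theorem~\ref{th:lower} applies.
\end{IEEEproof}

Thus the exponent $O(n^4)$ in (\ref{eq:gt}) is replaced by $2\omega(n)$,
and no smaller function of $\omega(n)$ would do. A few cardinalities with
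the exact exponent are listed in Table~\ref{tab:ex}.

\begin{table}[htbp]
\centering
\caption{Cardinalities for which the exponent is exact ($D\geq3n$).}
\begin{tabular}{|r|r|r|c|c|c|}\hline
$n$ & $Q$ & $L$ & $\omega(n)$ & Lower bound on $P_n(D)$ & Order of $P_n(D)$\\ \hline
8    & 2   & 4 & 1 & $D^2/1152$       & $D^2$\\
36   & 6   & 6 & 2 & $(D^2/7776)^2$   & $D^4$\\
75   & 15  & 5 & 2 & $(D^2/13500)^2$  & $D^4$\\
180  & 30  & 6 & 3 & $(D^2/38880)^3$  & $D^6$\\
1680 & 210 & 8 & 4 & $(D^2/483840)^4$ & $D^8$\\ \hline
\end{tabular}
\label{tab:ex}
\end{table}

In the first row, before folding and with $k_1=0$, the tile is
\[
\{(0,2),(0,3),(0,5),(0,6),(0,7),(1,0),(1,4),(d,5)\},\qquad d=2^{e_1+2}.
\]
One of its complements is
$\{(x,y):y\equiv4\lfloor x/d\rfloor\pmod 8\}$.

\subsection{Tiles of Arbitrary Cardinality}

\begin{theorem}
As $D\to\infty$,
\[
(1-o(1))\frac{\log^2D}{\log\log D}\leq\log P(D)\leq
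(8+o(1))\frac{\log^2D}{\log\log D}.
\]
\label{th:free}
\end{theorem}
\begin{IEEEproof}
A tile of diameter at most $D$ has $n\leq(D+1)^2$. By the prime number
theorem, $\omega(n)\leq(2+o(1))\log D/\log\log D$. Also
$2nD^2\leq D^{4+o(1)}$, so Theorem~\ref{th:upper} gives the upper bound.

For the lower bound, let $Q$ be the product of the first $m$ odd primes
and let $L=m+3$, with $m$ as large as possible subject to $3QL\leq D$.
Then $m=(1+o(1))\log D/\log\log D$, and Theorem~\ref{th:lower} gives
$P(D)>(D/(12L))^m$.
\end{IEEEproof}

The degree of non-linearity of~\cite{tak} also makes sense for a periodic
complement $A$. It is the number $\zeta(A)$ of orbits of $A$ under its
group $\Lambda$ of translations, and it equals $[\Z^2:\Lambda]/n$. If
$\ell$ is the least period of $A$, then
$\ell\leq[\Z^2:\Lambda]\leq\ell^2$. By Theorem~\ref{th:free}, the number
of orbits that a tile of diameter $D$ can force is therefore also
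$\exp(\Theta(\log^2D/\log\log D))$.

\section{Conclusions}
\label{sec:concl}

The least period of a planar tile was related to the prime factors of its
cardinality. Each prime costs a factor of at most $O_n(D^2)$, and slid
stripes can force this cost for all the primes at once. The bound
(\ref{eq:gt}) is thereby replaced by one with the optimal exponent, and
the order of $\log P(D)$ is determined.

Three finer questions are not settled here. The first is the exact
exponent when $n\equiv2\pmod4$ or $n/\rad(n)<\omega(n)+3$, for instance
when $n$ is squarefree. Theorem~\ref{th:fixed} locates it only within
$4$. The second is the leading constant in Theorem~\ref{th:free}, which
is bounded only between $1$ and $8$. The third is the exact exponent for
the number of orbits, for which our bounds differ by a factor of about
two.

\appendices

\section{Proof of Proposition~\ref{prop:zeros}}
\label{app:zeros}

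Write $[c]_X=1+X+\cdots+X^{c-1}$ and $Z=w^L$. By
Definition~\ref{def:tile},
\begin{equation}
F(z,w)=[L]_w[Q]_Z+(z-1)[Q]_Z+
\sum_{i=1}^mw^i\,[Q/q_i]_{Z^{q_i}}\bigl(z^{d_i}Z^{1+Qk_i}-1\bigr).
\label{eq:mask}
\end{equation}
Put $q=q_j$. Let $\nu$ be an extension of $\nu_q$ to $\mathbb Q(z,w)$,
with $\nu(0)=\infty$. We use the following standard facts about a root of
unity $\xi\neq1$ of $q$-power order.
\begin{itemize}
\item $0<(q-1)\nu(\xi-1)\leq\nu(q)$.
\item $\nu(\xi^c-1)$ equals $\nu(\xi-1)$ if $q\nmid c$, and is larger if
$q\mid c$.
\item If $q\nmid c$, then $\nu([c]_\xi)=0$. This also holds for $\xi=1$.
\item If $q\mid c$, then $\nu([c]_\xi)\geq(q-1)\nu(\xi-1)$. Indeed
$[q]_X$ divides $[c]_X$, and $[q]_X\equiv(X-1)^{q-1}\pmod q$.
\end{itemize}
Assume that $z^{d_j}=1$. We show that $F(z,w)\neq0$ in three cases, which
together cover everything except $z=1$, $w^L=1$.

{\em Case 1: $Z\neq1$.} Put $\lambda=\nu(Z-1)$. The term $i=j$ of the sum
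in (\ref{eq:mask}) has valuation exactly $\lambda$, because $q$ divides
neither $Q/q$ nor $1+Qk_j$. The brackets $[Q]_Z$ and $[Q/q_i]_{Z^{q_i}}$
with $i\neq j$ have valuation at least $(q-1)\lambda\geq\lambda$. In the
second term of (\ref{eq:mask}) and in the terms $i\neq j$, such a bracket
is multiplied by a factor of positive valuation. These terms therefore
have valuation greater than $\lambda$. So does the first term: if $q$ is
odd, then $(q-1)\lambda>\lambda$, and if $q=2$, then $L$ is even and
$\nu([L]_w)>0$. Hence $\nu(F(z,w))=\lambda<\infty$.

{\em Case 2: $w=1$.} Here
\[
F(z,1)=QL+Q(z-1)+\sum_{i=1}^m(Q/q_i)(z^{d_i}-1).
\]
Its real part is at least $Q(L-2-m)$, which is positive.

{\em Case 3: $Z=1$, $w\neq1$ and $z\neq1$.} Then $q$ divides $L$ and
$[L]_w=0$. The term $i=j$ vanishes as well, so
\[
F(z,w)=Q(z-1)+\sum_{i\neq j}w^i(Q/q_i)(z^{d_i}-1).
\]
For $i\neq j$ we have $\nu(Q/q_i)=\nu(Q)$. Also $q$ divides $d_i$, so
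$\nu(z^{d_i}-1)>\nu(z-1)$. The first term has strictly the smallest
valuation, and the sum is not zero. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:orbit}}
\label{app:orbit}

We first separate the primes. By Newton's formula,
\[
P(t)=P(0)+\sum_{i=1}^{n-1}\gamma_i\binom ti,\qquad\gamma_i\in\mathbb R/\Z .
\]
If $d\geq1$ is the largest index with $\gamma_d\neq0$, then
$\Delta^{d-1}P$ is linear with slope $\gamma_d$ and is $N$-periodic. So
$N\gamma_d=0$. Repeating the argument for $NP$ shows that
$N^n\gamma_i=0$ for all $i$. By partial fractions,
\[
P(t)\equiv P(0)+\sum_{q\mid n}R_q(t)\pmod1,
\]
where $R_q\in\mathbb Q[t]$ has degree less than $n$ and maps $\Z$ into
$\Z[1/q]$. An element of $\Z[1/q]$ is an integer exactly when its
$q$-adic valuation is non-negative.

Fix $q$ such that $R=R_q$ is not constant. Put $\nu=\nu_q$,
$a=\lfloor\log_qn\rfloor$ and
\[
\sigma=-\min_{t\in\Z}\nu(R'(t)).
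\]
The minimum exists because $R'$ is a non-zero rational polynomial. In the
expansion of $R'$ in the basis $\binom ti$, $i<n$, the coefficients are
integer combinations of values of $R'$ on $\Z$. They therefore have
valuation at least $-\sigma$.

For $t_0\in\Z$ and $i<n$, the polynomial $\binom{t_0+q^ay}{i}$ in $y$ has
coefficients of non-negative valuation. This is a case of Amice's
theorem~\cite{amice}, and it can be checked directly. The factor
$t_0-l+q^ay$ is divisible by $q^{\min(a,\nu(t_0-l))}$, and
\[
\sum_{l=0}^{i-1}\min\bigl(a,\nu(t_0-l)\bigr)\geq
\sum_{s=1}^a\lfloor i/q^s\rfloor=\nu(i!),
\]
since $i<q^{a+1}$. Consequently
\[
R'(t_0+q^ay)=\sum_{i\geq0}\epsilon_iy^i,\qquad
\nu(\epsilon_i)\geq-\sigma,\qquad \epsilon_0=R'(t_0).
\]
Integration gives, for every integer $\tau\geq1$,
\begin{equation}
R(t_0+q^{a+\tau}y)-R(t_0)=
\sum_{i\geq0}\frac{\epsilon_i\,q^{a+\tau(i+1)}}{i+1}\,y^{i+1}.
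\label{eq:taylor}
\end{equation}
Since $\nu(i+1)\leq i$, the coefficient with index $i$ has valuation at
least
\begin{equation}
a+\tau-\sigma+(\tau-1)i .
\label{eq:val}
\end{equation}
Taking $\tau$ large shows that each $R_q$ modulo $1$ has a period that is
a power of $q$.

If $\sigma\leq a+4$, take $\tau=4$ and $y=1$. Then (\ref{eq:val}) is
non-negative for all $i$ and all $t_0$, so $R$ modulo $1$ has period
$q^{a+4}$. If this happens for every $q$ with $R_q$ non-constant, then
$P$ is $T$-periodic.

Otherwise $\sigma\geq a+5$ for some $q$. Choose $t_0$ with
$\nu(\epsilon_0)=-\sigma$, and take $\tau=\sigma-a-2\geq3$. The linear
coefficient in (\ref{eq:taylor}) has valuation exactly $-2$. By
(\ref{eq:val}), all the other coefficients have non-negative valuation.
Thus, along the progression $t_0+q^{a+\tau}\Z$, the polynomial $R$ is
linear modulo $1$ with a slope of order $q^2$.

Let $E$ be the product of prime-power periods of the $R_p$ modulo $1$,
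over the primes $p\mid n$ with $p\neq q$. It is coprime to $q$. As $y$
runs over $E\Z$, the values $R_p(t_0+q^{a+\tau}y)$ with $p\neq q$ are
constant modulo $1$, while (\ref{eq:taylor}) runs over all of
$q^{-2}\Z/\Z$. So the image of $P$ contains $P(t_0)+q^{-2}\Z/\Z$.
\hfill$\blacksquare$

\end{document}
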